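# Countable models of theories in which isolation is transitive

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a countable simple theory in which isolation is transitive has either one or infinitely many countable models. We also prove that a theory with transitive isolation and exactly three countable models has the strict order property. In both results transitivity is needed only over one realization of a powerful type.

## 1 Introduction

A countable complete theory is *Ehrenfeucht* if it has finitely many, but more than one, countable models. It has been conjectured since the 1970s that every Ehrenfeucht theory has the strict order property ([13, Conjecture 1]). Our starting point is the following case, due to Lachlan ([9]) for superstable theories and to Kim ([6]) in general.

**Theorem 1.1** *No supersimple theory is Ehrenfeucht.*

We replace the assumption on forking chains by an assumption on isolated types. Say that *isolation is transitive* in $T$ if $tp(c/a)$ is isolated whenever $tp(c/b)$ and $tp(b/a)$ are, for finite tuples $a,b,c$. A local version will suffice. Call $p\in S(\emptyset)$ *steady* if, for $c\models p$, every extension of an isolated type over $c$ to a larger finite set is again isolated. If isolation is transitive, every type is steady.

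A nonisolated $p\in S(\emptyset)$ is *powerful* if every complete type over $\emptyset$ is realized by a tuple whose type over a given realization of $p$ is isolated. Every Ehrenfeucht theory has a powerful type ([1]; see [6, Fact 3.1]).

**Theorem 1.2** *A countable simple theory has no steady powerful type. In particular, a countable simple theory in which isolation is transitive has either one or infinitely many countable models.*

**Theorem 1.3** *Let $T$ be an Ehrenfeucht theory with a steady powerful type. Then $T$ has the strict order property in each of the following cases.*

*(i) $T$ has exactly three countable models or, more generally, every countable model of $T$ is saturated or prime over a finite set.*

*(ii) Every expansion of $T$ by finitely many constants is Ehrenfeucht.*

These theorems do not settle the conjecture in full. They leave open the theories with no steady powerful type, and the nonsimple theories outside cases (i) and (ii).

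Earlier work falls into two groups. The first restricts forking. It covers stable theories that are 1-based ([12]) or admit finite coding ([3]), and NSOP$_1$ theories with nonforking existence and no type of own preweight $\omega$ ([7]). The second restricts the types or the language. Pillay ([11]) obtained the strict order property for Ehrenfeucht theories with few links, and instability for theories with three countable models and a tight prime model. Tanović ([16]) obtained the strict order property when $dcl(\emptyset)$ is infinite. Closest to Theorem 1.3 are the results of Ikeda, Pillay and Tsuboi ([4]) on almost $\aleph_0$-categorical theories, and of Sudoplatov and Tanović ([15]), who assume that the types of pairs on which semi-isolation is asymmetric form a closed set. Sudoplatov has published constructions of stable Ehrenfeucht theories ([14]), but the survey [13] lists the problem as open. Nothing below depends on those constructions.

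Theorem 1.2 puts no bound on weight, and neither theorem bounds the number of 2-types.

**Example 1** $T$ is *almost $\aleph_0$-categorical* if any finitely many complete types in disjoint variables have only finitely many joint completions. Isolation is then transitive. The converse fails. In $Th(\mathbb Z,S,0)$ every isolated type over a finite set is algebraic, so isolation is transitive, yet the nonalgebraic 1-type has infinitely many extensions to pairs. For a superstable theory in which isolation is not transitive, see [6, Example 2(ii)].

The use of asymmetric semi-isolation on a powerful type comes from Kim's proof of Theorem 1.1. He shows that a formula is inconsistent with certain of its conjugates because a common solution would, by transitivity of semi-isolation, reverse an asymmetric pair. He then places independent tuples under one realization of a powerful type to obtain a forking chain. In Section 2 we use a step resembling the first device to separate continuum many types. In Section 3 we use independent pairs to raise Cantor–Bendixson rank, where no chain condition on forking is available.

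We need two standard facts. For simple $T$, nonforking independence has extension, symmetry and transitivity, and $T$ does not have the strict order property. In a small simple theory Lascar strong types coincide with strong types ([5]), so the Independence Theorem of [8] takes the following form.

**Fact 1.4** *Let $T$ be small and simple. Suppose that each of the pairs $(c,c')$, $(d,c)$, $(d',c')$ is independent over $\emptyset$, and that $stp(d)=stp(d')$. Then there is $e$ with $e\equiv_c d$ and $e\equiv_{c'}d'$.*

For a nonempty countable compact Hausdorff space $Z$, let $rk(Z)$ be the largest Cantor–Bendixson rank of a point of $Z$.

**Fact 1.5** *Let $f:Z\to Z'$ be a continuous map between such spaces.*

*(i) If $f$ is onto, then $rk(Z')\le rk(Z)$.*

*(ii) If $f$ has finite fibres, then $rk(Z)\le rk(Z')$.*

*(iii) If $Z$ is a finite union of closed sets, then one of them has rank $rk(Z)$.*

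*(iv) If $Z$ has infinitely many pairwise disjoint closed subsets of rank at least $\alpha$, then $rk(Z)>\alpha$.*

Throughout, $T$ is a countable complete theory with infinite models, and we work in a monster model. Tuples are finite. We say that $b$ is *isolated over* $a$ if $tp(b/a)$ is isolated. For $q,r\in S(\emptyset)$, $S_{q,r}$ is the space of complete types over $\emptyset$ extending $q(x)\cup r(y)$. A theory with a powerful type is small. It therefore has a countable saturated model and a prime model over every finite set.

## 2 Order and isolation

Following Pillay ([11]), $b$ is *semi-isolated over* $a$ if some $\varphi(a,y)\in tp(b/a)$ implies $tp(b)$. We write this as $b\le a$. We write $b<a$ if $b\le a$ and $a\not\le b$.

**Fact 2.1** *(see [6, §2]) (i) The relation $\le$ is reflexive and transitive.*

*(ii) If $b$ is isolated over $a$, then $b\le a$. If also $a\le b$, then $a$ is isolated over $b$.*

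*(iii) The tuple $bd$ is isolated over $a$ if and only if $b$ is isolated over $a$ and $d$ is isolated over $ab$.*

If $T$ is not $\aleph_0$-categorical, there is a nonisolated type over every finite set.

**Fact 2.2** *If $p$ is powerful and $c\models p$, then some $b\models p$ is isolated over $c$ and satisfies $b<c$.*

*Proof.* Take $b\models p$ and a tuple $d$ not isolated over $b$. After applying an automorphism we may assume that $bd$ is isolated over $c$. Then $d$ is isolated over $bc$. If $c\le b$, then $c$ is isolated over $b$, and hence so is $d$, a contradiction. □

**Lemma 2.3** *Let $q$ be a complete type over a finite set $C$ such that $q(x)\cup q(y)$ has only finitely many completions over $C$. If $q$ has realizations $b<b'$, then $T$ has the strict order property.*

*Proof.* Since $\le$ is invariant, some formula over $C$ defines it on the realizations of $q$. By compactness this formula defines a preorder on the solution set of some formula in $q$. Every realization of $q$ is conjugate to $b$ over $C$, so it lies strictly below another one. The preorder therefore has an infinite strictly increasing chain. □

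For the rest of this section $T$ is small and not $\aleph_0$-categorical. Call a finite set $A$ *deep in* $d$ if some model prime over $d$ has a saturated elementary submodel containing $A$. This depends only on $tp(Ad)$, and it passes to subsets of $A$.

**Lemma 2.4** *Suppose that $A$ is deep in $d$.*

*(i) Every $q\in S(A)$ has a realization $e$ such that $Ae$ is deep in $d$.*

*(ii) $A<d$.*

*(iii) Every finite set is deep in some realization of $tp(d)$.*

*Proof.* For (i), realize $q$ in the saturated submodel. For (iii), realize the type of the given set there and apply an automorphism.

For (ii), $A$ is isolated over $d$, so $A\le d$. By (i) there is $e$, not isolated over $A$, with $Ae$ isolated over $d$. If $d\le A$, then $d$ is isolated over $A$, and hence so is $e$, a contradiction. □

The next proposition produces an asymmetric pair inside a single isolated type.

**Proposition 2.5** *Suppose that the prime model over $c$ has a saturated elementary submodel. Then some isolated type over $c$ has realizations $b<b'$.*

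*Proof.* Let $p=tp(c)$ and $a_\infty=c$. We first find realizations $a_r$ of $p$, for $r\in\mathbb Q$, such that:

(∗) for each $r\in\mathbb Q\cup\{\infty\}$ and each finite $F\subseteq\mathbb Q$ below $r$, the tuple $a_F=(a_s:s\in F)$ is deep in $a_r$.

We add one index at a time. Suppose (∗) holds for a finite set of indices containing $\infty$, and let $s$ be a new rational. Let $r_1<\dots<r_m=\infty$ be the old indices above $s$, and let $A_j$ consist of the old tuples with index below $r_j$. By Lemma 2.4(iii), $A_1$ is deep in some $e_0\models p$. For $j=1,\dots,m$, use Lemma 2.4(i) to choose $e_j\equiv_{A_j}e_{j-1}$ with $A_je_j$ deep in $a_{r_j}$. For $i<j$ we have $A_ia_{r_i}\subseteq A_j$, so each step preserves what the earlier steps achieved. Thus $a_s=e_m$ preserves (∗).

Let $\psi_r(c,y)$ isolate $tp(a_r/c)$, and put
$$\sigma_r(z)\;=\;\exists y\,\bigl(\psi_r(c,y)\wedge\psi_r(z,y)\bigr).$$
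Suppose the proposition fails. We claim that for every irrational $\xi$ the set
$$\Sigma_\xi=\{\sigma_r(z):r<\xi\}\cup\{\neg\sigma_r(z):r>\xi\}$$
is consistent.

Let $F$ and $G$ be finite sets of rationals with $F<\xi<G$, and let $r_0=\min G$. By (∗) and Lemma 2.4(i) there is $c'\equiv_{a_F}c$ which is deep in $a_{r_0}$. For $r\in F$, the tuple $a_r$ witnesses $\sigma_r(c')$.

Now let $r\in G$, and suppose that $b$ witnesses $\sigma_r(c')$. Then $c'b\equiv ca_r$, and $a_r<c$ by Lemma 2.4(ii). Hence
$$b<c'\le a_{r_0}\le a_r .$$
But $\psi_r(c,b)$ holds, so $b$ and $a_r$ realize the same isolated type over $c$. This contradicts our supposition, and the claim follows.

The sets $\Sigma_\xi$ are pairwise contradictory. So there are $2^{\aleph_0}$ types over $c$, contrary to smallness. □

**Corollary 2.6** *If $p$ is steady and the prime model over $c\models p$ has a saturated elementary submodel, then $T$ has the strict order property.*

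*Proof.* Let $q$ be the isolated type given by Proposition 2.5. By steadiness and Fact 2.1(iii), every completion of $q(x)\cup q(y)$ over $c$ is isolated. By compactness there are finitely many. Apply Lemma 2.3. □

## 3 Proof of Theorem 1.2

Suppose that $T$ is simple and that $p$ is steady and powerful. Put $K=S_{p,p}$ and $\alpha=rk(K)$. By Fact 2.2 and Lemma 2.3, $K$ is infinite. We show that $\alpha$ bounds the rank of every space $S_{q,r}$, and then find one of larger rank.

**Claim 3.1** *For all $q,r\in S(\emptyset)$, $rk(S_{q,r})\le\alpha$.*

*Proof.* Since $p$ is powerful, there are formulas $\varphi$ and $\psi$ such that, for $c\models p$, $\varphi(c,x)$ isolates an extension of $q$ and $\psi(c,y)$ isolates an extension of $r$. Let $W$ be the compact space of types $tp(c,c',a,b)$ with $c,c'\models p$ and $\models\varphi(c,a)\wedge\psi(c',b)$.

Restriction to $(a,b)$ maps $W$ onto $S_{q,r}$. Restriction to $(c,c')$ maps $W$ into $K$, and its fibres are finite. Indeed, by steadiness $a$ is isolated over $cc'$ and $b$ is isolated over $cc'a$, so each fibre is a compact set of isolated types over $cc'$. By Fact 1.5, $rk(S_{q,r})\le rk(W)\le\alpha$. □

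For $v,v',t\in K$, let $K(v,v';t)$ be the set of types $tp(b,b')$ for which there are $c,c'$ with
$$tp(c,c')=t,\qquad tp(c,b)=v,\qquad tp(c',b')=v'.$$
This is a closed subset of $K$.

**Claim 3.2** *There are $v,v'\in K$ such that $K(v,v';t)$ has rank $\alpha$ for infinitely many $t$.*

*Proof.* Let $Y\subseteq K$ be the set of types of independent pairs.

*Case 1: $Y$ is finite.* Fix $t\in K$. Any type in $K$ has a realization $(b,b')$ independent from a given realization $(c,c')$ of $t$, and then $tp(c,b)$ and $tp(c',b')$ lie in $Y$. So the finitely many sets $K(v,v';t)$ with $v,v'\in Y$ cover $K$, and one of them has rank $\alpha$. As $K$ is infinite, one pair $(v,v')$ serves for infinitely many $t$.

*Case 2: $Y$ is infinite.* We use a category argument of the kind familiar from Newelski's work on small profinite structures ([10]). Let $E$ be the space of strong types extending $p$, and let $\Gamma$ be the profinite group of elementary permutations of $acl^{eq}(\emptyset)$. It acts continuously and transitively on $E$, so the orbit maps $\Gamma\to E$ are open.

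For $v\in Y$ put
$$C_v=\{(stp(c),stp(b)):(c,b)\models v\}.$$
These sets are closed and $\Gamma$-invariant, and by extension they cover $E\times E$. Since $Y$ is countable, the union $U$ of their interiors is dense, by the Baire category theorem. It is also open and $\Gamma$-invariant.

For each $e\in E$, the open set $U_e=\{f:(e,f)\in U\}$ is dense in $E$. To see this, let $f\in E$ and let $H$ be an open subgroup of $\Gamma$. The open set $He\times Hf$ contains a point $(he,h'f)$ of $U$, and then $h^{-1}h'f\in U_e\cap Hf$.

Choose independent pairs $(c_k,c_k')$, for $k<\omega$, with distinct types $t_k\in Y$. Passing to a subsequence, we may assume that $(stp(c_k),stp(c_k'))$ converges to some $(e,e')$. Let $t_*\in K$ have rank $\alpha$, and let $f,f'$ be the strong types of the two coordinates of a realization of $t_*$. The sets
$$\{\gamma\in\Gamma:\gamma f\in U_e\}\quad\text{and}\quad\{\gamma\in\Gamma:\gamma f'\in U_{e'}\}$$
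are open and dense, so they meet. Changing the realization of $t_*$, we may therefore assume that $(e,f)$ and $(e',f')$ lie in $U$.

Hence there are $v,v'\in Y$, and open neighbourhoods $P,P',Q,Q'$ of $e,e',f,f'$ respectively, with
$$P\times Q\subseteq C_v,\qquad P'\times Q'\subseteq C_{v'}.$$
Let $O\subseteq K$ be the set of types of pairs $(b,b')$ with $stp(b)\in Q$ and $stp(b')\in Q'$. Restriction from $acl^{eq}(\emptyset)$ to $\emptyset$ is an open map, so $O$ is an open neighbourhood of $t_*$. It suffices to show that $O\subseteq K(v,v';t_k)$ for all large $k$.

Take $k$ with $stp(c_k)\in P$ and $stp(c_k')\in P'$, and take $(b,b')$ as in the definition of $O$. Since $(stp(c_k),stp(b))\in C_v$, there is $b_1$ with $stp(b_1)=stp(b)$ and $(c_k,b_1)\models v$. In particular $b_1$ is independent from $c_k$. By extension and transitivity there is $b_1'$ such that $stp(b_1b_1')=stp(bb')$ and $b_1b_1'$ is independent from $c_k$.

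In the same way there is a pair $b_2b_2'$, independent from $c_k'$, with $stp(b_2b_2')=stp(bb')$ and $(c_k',b_2')\models v'$. As $c_k$ and $c_k'$ are independent, Fact 1.4 gives a pair $dd'$ with
$$dd'\equiv_{c_k}b_1b_1',\qquad dd'\equiv_{c_k'}b_2b_2'.$$
Then $tp(d,d')=tp(b,b')$, $tp(c_k,d)=v$ and $tp(c_k',d')=v'$. So $tp(b,b')\in K(v,v';t_k)$. □

Take $v,v'$ as in Claim 3.2, and regard $S_{v,v'}$ as a space of types $tp(c,b,c',b')$. For $t\in K$, let $W_t$ be the closed subset defined by $tp(c,c')=t$. The sets $W_t$ are pairwise disjoint, and $W_t$ maps continuously onto $K(v,v';t)$. So infinitely many of them have rank at least $\alpha$. By Fact 1.5(iv), $rk(S_{v,v'})>\alpha$, which contradicts Claim 3.1.

This proves the first assertion of Theorem 1.2. The second follows because an Ehrenfeucht theory has a powerful type. □

**Remark 3.3** An unstable theory without the independence property has the strict order property. So the conjecture holds for all NIP theories in which isolation is transitive.

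## 4 Proof of Theorem 1.3

Let $T$ be Ehrenfeucht, let $p$ be steady and powerful, and let $M$ be prime over a realization of $p$. By Corollary 2.6 it is enough to show that $M$ has a saturated elementary submodel.

Say that $d$ is *powerful over* a finite set $A$ if the prime model over $Ad$ realizes every type over $A$. The following observation is in the spirit of Benda's construction of universal models ([1]).

**Lemma 4.1** *If there is a powerful tuple over every finite set, then $M$ has a saturated elementary submodel.*

*Proof.* The model $M$ realizes every type over $\emptyset$. Suppose it realizes every type over a finite $A\subseteq M$, and let $q\in S(A)$. Choose $e\models q$ and $d$ powerful over $Ae$. We may realize $tp(ed/A)$ in $M$, so assume $ed\in M$. Then $M$ contains a prime model over $Aed$, and hence realizes every type over $Ae$.

Since $T$ is small, we can repeat this step to build finite sets $A_0\subseteq A_1\subseteq\cdots$ in $M$ such that every type over each $A_n$ is realized in their union. The union is a saturated elementary submodel. □

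In case (ii), each expansion by finitely many constants has a powerful type, so Lemma 4.1 applies.

We turn to case (i). If $T$ has exactly three countable models, they are the prime model, $M$ and the saturated model. So we may assume that every countable model is saturated or prime over a finite set.

For realizations $z,z'$ of $p$, write $z\to z'$ if $z'$ is isolated over $z$. Steadiness and Fact 2.1(iii) give two properties of any $z\models p$:

(a) If $b$ is isolated over $z$ and $z$ is isolated over $d$, then $b$ is isolated over $d$. In particular $\to$ is transitive.

(b) If $b_1,\dots,b_n$ are each isolated over $z$, then so is $b_1\cdots b_n$.

The next claim uses the minimal set argument of topological dynamics.

**Claim 4.2** *For every finite tuple $a$ there are $z,z'\models p$ with $z\to z'$, $z'<z$ and $z'\equiv_a z$.*

*Proof.* Call a set $X$ of complete types over $a$ extending $p$ *hereditary* if $tp(z/a)\in X$ and $z\to z'$ imply $tp(z'/a)\in X$. By compactness and Zorn's lemma there is a minimal nonempty closed hereditary set $X$. It is countable and compact, so it has a point $s$ which is isolated in $X$.

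Let $z\models s$. By Fact 2.2 choose $u<z$ with $z\to u$. Put
$$D=\{tp(u'/a):u\to u'\}\subseteq X.$$

We check that the closure $\overline D$ is hereditary. Let $tp(w/a)\in\overline D$ and $w\to w'$, with $\varphi(w,y)$ isolating $tp(w'/w)$. Let $\chi(a,y)\in tp(w'/a)$. The formula $\exists y(\varphi(x,y)\wedge\chi(a,y))$ holds of $w$, hence of some $u'$ with $u\to u'$. A witness $u''$ realizes $p$ and satisfies $u'\to u''$. So $u\to u''$ and $\chi(a,u'')$ holds. As $\chi$ was arbitrary, $tp(w'/a)\in\overline D$.

By minimality $\overline D=X$, and therefore $s\in D$. Take $z'\models s$ with $u\to z'$. Then $z\to z'$ and $z'\le u<z$. □

Fix a finite tuple $a$, and take $z,z'$ as in Claim 4.2. By steadiness $az'$ is isolated over $az$. So some prime model over $az$ contains $z'$, and hence contains a prime model over $az'$.

Using uniqueness of prime models and applying automorphisms, we obtain tuples $z_n$ and an elementary chain $M_0\prec M_1\prec\cdots$ such that $M_n$ is prime over $az_n$ and $z_{n+1}z_n\equiv_a zz'$. Let $N=\bigcup_n M_n$. All the $M_n$ are isomorphic over $a$.

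**Claim 4.3** *$N$ has a saturated elementary submodel.*

*Proof.* Let $P_n$ be the set of elements of $N$ which are isolated over $z_n$. By (b), every tuple from $P_n$ is isolated over $z_n$. If $b$ is such a tuple, then any consistent formula over $b$ has a solution in $N$ which is isolated over $z_nb$, and this solution lies in $P_n$. So $P_n\prec N$. By (a), $P_n\subseteq P_{n+1}$.

Suppose that $P=\bigcup_nP_n$ is prime over a finite tuple $d$, say $d\in P_n$. Then $z_{n+1}\le d\le z_n$, which contradicts $z_n<z_{n+1}$. So $P$ is not prime over a finite set, and it must be saturated. □

The model $N$ is itself saturated or prime over a finite tuple. If it is prime over a finite tuple for some choice of $a$, then it embeds elementarily in $M$, because $p$ is powerful. By Claim 4.3, $M$ then has a saturated elementary submodel.

Otherwise $N$ is saturated for every choice of $a$. Each type over $a$ is then realized in some $M_n$, and hence in $M_0$. Thus $z_0$ is powerful over $a$, and Lemma 4.1 applies.

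In either case Corollary 2.6 gives the strict order property. □
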